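\documentclass[a4paper,UKenglish]{lipics-v2019}

\usepackage{microtype}
\usepackage[noend]{algpseudocode}

\title{Compressed Multiple Pattern Matching: A Simpler Proof}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Pattern matching}
\keywords{multiple pattern matching, Aho--Corasick automaton, compressed data structures}
\hideLIPIcs
\nolinenumbers

\newcommand*{\dict}{\mathcal{D}}
\newcommand*{\num}{\mathsf{num}}
\newcommand*{\nxt}{\mathsf{next}}
\newcommand*{\suf}{\mathsf{suf}}
\newcommand*{\ctx}{\mathsf{ctx}}
\newcommand*{\rank}{\mathsf{rank}}
\newcommand*{\select}{\mathsf{select}}
\newcommand*{\nil}{\mathsf{nil}}
\newcommand*{\Barr}{\mathsf{B}}

\begin{document}

\maketitle

\begin{abstract}
Given $d$ patterns whose trie has $m$ edges and whose alphabet has size $\sigma \le m^\delta$, for a constant $\delta<1$, the data structure of Kosolobov and Sivukhin finds all $occ$ occurrences of the patterns in a text $T$ in $O(|T|\frac1\varepsilon\log\frac1\varepsilon+occ)$ time. It takes $mH_k+1.443m+\varepsilon m+O(d\log\frac md)$ bits, where $\varepsilon\in(0,2)$ is any constant and $H_k$ is the $k$th-order empirical entropy of the trie. For any constant $\alpha\in(0,1)$, the bound holds for all $0\le k\le\max\{0,\alpha\log_\sigma m-2\}$ at once. We give a simpler proof of this theorem. The original construction stores the failure links that leave a sample of the vertices, so its search must backtrack and rebuild discarded text. We store links that lead into the sample. They are just the report links of a second dictionary, and the search becomes a single pass with a short window, which also reduces its working memory from $O(\sqrt m)$ to $O(\frac1\varepsilon\log\frac1\varepsilon)$ words. The entropy bound follows from one inequality for binomial coefficients. The only results used without proof are the standard encodings of bit arrays and balanced parentheses.
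\end{abstract}

\section{Introduction}

In multiple pattern matching, one preprocesses a set of $d$ patterns so that their occurrences in any text $T$ can be listed quickly. The automaton of Aho and Corasick~\cite{AC} lists all $occ$ occurrences in $O(|T|+occ)$ time. It consists of the trie of the patterns and two kinds of pointers, failure links and report links, and takes $O(m\log m)$ bits if the trie has $m$ edges (logarithms are binary). For large dictionaries this is too much, and several compressed versions have been designed. This paper gives a short proof of the bound that Kosolobov and Sivukhin~\cite{KS} obtained for one of them. We first recall the results that led to it.

For an alphabet of size $\sigma$, Belazzougui~\cite{Bel} stored the automaton in $m\log\sigma+3.443m+o(m)+O(d\log\frac md)$ bits without slowing it down. Hon et al.~\cite{HonFaster} connected his encoding with the XBW transform~\cite{XBW} and replaced $\log\sigma$ with a $k$th-order entropy. In both solutions, $2m$ of the $3.443m$ bits go to the failure links. Kosolobov and Sivukhin~\cite[Theorem~9]{KS} cut this part to $\varepsilon m$ bits at the price of a factor $t=O(\varepsilon^{-1}\log\varepsilon^{-1})$ in the scanning time. They also refined the definition of the entropy and, adapting the fixed block boosting of K\"arkk\"ainen and Puglisi~\cite{KP}, made the bound hold for all admissible $k$ at once. Other entropy measures for tries have been studied since~\cite{CT}, but we know of no other proof of their theorem.

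The proof in~\cite{KS} keeps the failure links only on every $t$th level of the trie. When a link is missing, the search retreats to a sampled ancestor and moves back in the text. Such retreats can accumulate, and there is no room to store the text. Old letters are therefore decoded from the trie, starting at checkpoints placed about $\sqrt m$ positions apart. This calls for upward navigation in the compressed trie and for a second amortization argument.

We reverse the sampling: \emph{every} vertex can list its \emph{sampled} suffixes. These lists are of the same kind as the lists of patterns to be reported, so one structure serves both purposes (Lemma~\ref{lem:lists}). The search works in a window of $t$ letters that only moves forward (Lemma~\ref{lem:search}). It needs no recursion, checkpoints, text decoding or upward navigation, and no separate encoding of sampled failure links. For the transitions we use the blocks of~\cite{KS}, but bound their size directly by $\binom brp^r\le e^{bp}$ (Lemma~\ref{lem:next}). This replaces both the partition lemma of~\cite{KP} and the concavity estimate needed in~\cite{KS} to apply it.

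Several ingredients are older. The vertex numbering and the reduction of transitions to rank queries are from~\cite{Bel}. Encoding marked ancestors by parentheses is a standard device (see, e.g.,~\cite{CHLS}). Treating $t$ letters as one and trying all $t$ alignments goes back to sparse suffix trees~\cite{KU}; Hon et al.~\cite{HonDCC,HonSparse} applied it to dictionary matching with a polylogarithmic slowdown. Belazzougui~\cite{BelRAM} used nested ranges of vertex numbers to advance the automaton by a block of letters, in $O(m\log m)$ bits. Our search can be seen as $t$ interleaved automata on blocks. What makes it fast is that the largest of their vertex numbers is the state of the ordinary automaton, from which the patterns are reported as usual.

Section~\ref{sec:prelim} fixes notation and states the two cited tools. Section~\ref{sec:basic} expresses the Aho--Corasick algorithm through transitions and suffix lists, and encodes the lists. Section~\ref{sec:boost} compresses the transitions. Section~\ref{sec:main} presents the search and proves the theorem.

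\section{Preliminaries}
\label{sec:prelim}

We write $[i..j]=\{i,\ldots,j\}$ and $[i..j)=[i..j{-}1]$. Strings are over the alphabet $[0..\sigma)$, where $\sigma\ge2$. Strings and arrays are indexed from $0$, and $T[i..j)$ stands for $T[i]\cdots T[j{-}1]$. The model is the word RAM, with words large enough for a letter, a text position and $\log m$ bits.

Inside $O(\cdot)$, the expression $\log x$ is read as $\log(2+x)$. Thus $O(d\log\frac md)$ absorbs $O(d)$, as it does in~\cite{KS}, where the report links take $d\log\frac md+O(d)+o(m)$ bits.

Let $\dict$ be a set of $d\ge1$ nonempty patterns. We identify a vertex of its trie with the string spelled on the way to it from the root. The vertex set $V$ then consists of the $m+1$ prefixes of the patterns, and $root$ is the empty string. Every prefix of a vertex is a vertex, and every leaf is a pattern.

Fix $k\ge0$ and a new letter $\$$. The \emph{context} $\ctx(u)$ of a vertex $u$ consists of the last $k$ letters of $\$^ku$. Among the edges going down from the vertices with context $\rho$, let $p_\rho(c)$ be the fraction labeled $c$; put $p_\rho(c)=0$ if there are no such edges. The \emph{$k$th-order empirical entropy} $H_k$ of the trie is defined by the following sum over its edges:
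\begin{equation}
\label{eq:entropy}
mH_k=\sum_{uc\in V}\log\frac1{p_{\ctx(u)}(c)}.
\end{equation}
Grouping the terms by context and letter gives the formula of~\cite{KS}.

For a bit array $A$, the query $\select(h,A)$ returns the position of the $h$th one. The \emph{partial rank} $\rank(i,A)$ is the number of ones in $A[0..i]$ if $A[i]=1$, and $\nil$ otherwise. We use two published results.

\begin{lemma}[Raman, Raman, and Rao~\cite{RRR}]
\label{lem:rrr}
A bit array of length $N$ with $r$ ones can be stored in $\log\binom Nr+o(r)+O(\log\log N)$ bits so that select and partial rank take $O(1)$ time.
\end{lemma}

\begin{lemma}[Munro and Raman~\cite{MR}]
\label{lem:bp}
A balanced sequence of $r$ pairs of parentheses can be stored in $2r+o(r)$ bits so that, in $O(1)$ time, one can read a given parenthesis, find its mate, and find the closest pair enclosing a given pair, if there is one.
\end{lemma}

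\section{Basic Algorithm}
\label{sec:basic}

The Aho--Corasick algorithm can be described by two operations on a vertex $v$:
\begin{itemize}
\item the \emph{transition} $\nxt(v,c)$ is $vc$ if $vc\in V$, and $\nil$ otherwise;
\item for $X\subseteq V$, the \emph{suffix list} $\suf_X(v)$ consists of the suffixes of $v$ that lie in $X$, longest first; it includes $v$ if $v\in X$.
\end{itemize}
Given a text $T$, let the \emph{state} $s_i$ be the longest suffix of $T[0..i)$ that is a vertex. Then
\begin{equation}
\label{eq:state}
\text{a vertex is a suffix of $T[0..i)$ if and only if it is a suffix of $s_i$.}
\end{equation}
Hence the patterns ending at position $i-1$ are the elements of $\suf_\dict(s_i)$. As in~\cite{KS}, an occurrence is reported by its end position and the vertex of its pattern. To find $s_{i+1}$, the classical algorithm tries $\nxt(u,T[i])$ for the vertices $u$ of $\suf_V(s_i)$ in turn. Its report links implement $\suf_\dict$, and its failure links implement $\suf_V$.

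Following~\cite{Bel}, sort the vertices lexicographically by their reversals, and represent each vertex $v$ by its place $\num(v)\in[0..m]$ in this order. All operations take and return these numbers. Three properties are immediate:
\begin{description}
\item[(N1)] if a vertex $u$ is a proper suffix of a vertex $v$, then $\num(u)<\num(v)$;
\item[(N2)] the vertices ending with any given string have consecutive numbers;
\item[(N3)] the root has number $0$, and the other vertices $uc$ are ordered first by $c$, then by $\num(u)$.
\end{description}
The first two make the suffix lists of a small set cheap to store. For $X=\dict$, the next lemma is essentially Belazzougui's bound for the report links.

\begin{lemma}
\label{lem:lists}
For every nonempty $X\subseteq V$, there is a structure of $O(|X|\log\frac m{|X|})+o(m)$ bits that, given a vertex $v$, enumerates $\suf_X(v)$ with constant delay.
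\end{lemma}
\begin{proof}
Write the vertices in a row in the order of their numbers. By (N1) and (N2), those ending with a given $x\in X$ form a run that begins with $x$. If the runs of $x$ and $x'$ share a vertex, then one of $x,x'$ is a suffix of the other, and the run of the longer string lies inside that of the shorter. So we can put a pair of parentheses around each run and obtain a properly nested sequence. The pairs around $v$, from the inside out, correspond to $\suf_X(v)$.

Store the parentheses alone by Lemma~\ref{lem:bp}. Let $Z$ be the row with each vertex replaced by $0$ and each parenthesis by $1$, and store $Z$ and its complement $\bar Z$ by Lemma~\ref{lem:rrr}. The total is $2\log\binom{m+1+2|X|}{2|X|}+O(|X|)+o(m)$ bits, which is within the claimed bound since $\binom Nr\le(eN/r)^r$.

Exactly $g=\select(\num(v)+1,\bar Z)-\num(v)$ parentheses precede $v$. If $g=0$, the list is empty. If the $g$th parenthesis opens a pair, this is the innermost pair around $v$. If it closes a pair, the innermost pair around $v$ is the closest one enclosing that pair, if any. The rest of the list is found by moving repeatedly to the enclosing pair. Finally, the pair opened by the $h$th parenthesis belongs to the vertex with number $\select(h,Z)-(h-1)$.
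\end{proof}

\section{Compression Boosting}
\label{sec:boost}

Let $\Barr$ be the bit array of length $\sigma(m+1)$ with a one at position $c(m+1)+\num(u)$ for each $uc\in V$, and zeros elsewhere. By (N3), its $h$th one corresponds to the vertex with number $h$. Hence the query $\rank(c(m+1)+\num(u),\Barr)$ computes $\nxt(u,c)$. We cut $\Barr$ into the same pieces as in~\cite{KS}; unlike there, select on $\Barr$ is not needed.

\begin{lemma}
\label{lem:next}
Fix $\alpha,\delta\in(0,1)$ and let $\sigma\le m^\delta$. There is a structure that computes $\nxt$ in $O(1)$ time and takes at most $mH_k+m\log e+o(m)$ bits for every $0\le k\le\max\{0,\alpha\log_\sigma m-2\}$.
\end{lemma}
\begin{proof}
Split the vertices, in the order of their numbers, into \emph{blocks} of size $b=\sigma\lceil\log^2m\rceil$; the last block may be smaller. A block $J$ and a letter $c$ determine a \emph{piece} of $\Barr$ of length $|J|$. Its number of ones, $r_{J,c}$, is the number of edges labeled $c$ going down from $J$. Store each piece by Lemma~\ref{lem:rrr}, with a pointer to it and the number of ones preceding it in $\Barr$. Partial rank on $\Barr$ then takes $O(1)$ time. The construction does not depend on $k$.

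There are $\sigma\lceil\frac{m+1}b\rceil=o(m/\log m)$ pieces, so an overhead of $O(\log m)$ bits per piece totals $o(m)$. The terms $o(r_{J,c})$ of Lemma~\ref{lem:rrr} also total $o(m)$, since for any fixed $\eta>0$ each is at most $\eta r_{J,c}+O(1)$, and $\sum_{J,c}r_{J,c}=m$. It remains to bound $\sum_{J,c}\log\binom{|J|}{r_{J,c}}$.

Fix $k$. Call a block \emph{pure} if all its vertices have the same context, and \emph{mixed} otherwise. For $p\ge0$, the binomial theorem gives $\binom{|J|}rp^r\le(1+p)^{|J|}\le e^{p|J|}$. For a pure block $J$ with context $\rho$, take $p=p_\rho(c)$ to obtain
\[
\log\binom{|J|}{r_{J,c}}\le r_{J,c}\log\frac1{p_\rho(c)}+p_\rho(c)\,|J|\log e.
\]
(If $p_\rho(c)=0$, then $r_{J,c}=0$ and both sides are read as zero.) Sum over all letters and pure blocks. The first terms add up to at most $mH_k$ by~\eqref{eq:entropy}. The second terms add up to at most $(m+1)\log e$, since $\sum_cp_\rho(c)\le1$.

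If $k=0$, no block is mixed. Otherwise $\sigma^{k+2}\le m^\alpha$. The vertices with a given context have consecutive numbers: a context containing $\$$ determines its vertex, and (N2) applies to the others. At most $1+\sigma+\cdots+\sigma^k<2\sigma^k$ contexts occur, so fewer than $2\sigma^k$ blocks are mixed. Each contributes at most $\sigma b$ to the sum, for a total of at most $2\sigma^{k+1}b\le2m^\alpha\lceil\log^2m\rceil=o(m)$.
\end{proof}

\section{Main Data Structure}
\label{sec:main}

We cannot afford the lists $\suf_V$. Instead, fix an integer $t\ge1$ and let
\[
W=\{w\in V : t\text{ divides }|w|\}.
\]
This set is small. From each $w\in W$, follow any downward path until it has $t$ vertices or reaches a leaf. These paths are disjoint, as $w$ is the longest prefix in $W$ of every vertex on its path. At most $(m+1)/t$ of them have $t$ vertices, and the others end in distinct patterns. Hence
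\begin{equation}
\label{eq:sample}
|W|\le\frac{m+1}t+d.
\end{equation}
The lists $\suf_W$ are enough to compute all the states, provided that each listed vertex is extended by up to $t$ letters rather than one.

\begin{lemma}
\label{lem:search}
Suppose that $\nxt$ takes $O(1)$ time and that $\suf_\dict$ and $\suf_W$ can be enumerated with constant delay. Then all $occ$ occurrences of the patterns in a text $T$ of length $n$ can be found in $O(tn+occ)$ time, in one pass over $T$ with $O(t)$ words of working memory.
\end{lemma}
\begin{proof}
The entry $S[i]$ holds the best candidate for $s_i$ found so far and is initially $root$. The maximum below compares vertices by their numbers.

\medskip
\begin{algorithmic}[1]
\For{$j\gets0,1,\ldots,n$}\Comment{round $j$}
  \State report the patterns in $\suf_\dict(S[j])$ as ending at position $j-1$;
  \For{each $w$ in $\suf_W(S[j])$, longest first}
    \State $v\gets w$;\quad $i\gets j$;\label{ln:start}
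    \While{$i<\min\{j+t,n\}$ and $\nxt(v,T[i])\ne\nil$}
      \State $v\gets\nxt(v,T[i])$;\quad $i\gets i+1$;\quad $S[i]\gets\max\{S[i],v\}$;\label{ln:step}
    \EndWhile
    \State \textbf{if} $i=j+t$ \textbf{then} end round $j$;
  \EndFor
\EndFor
\end{algorithmic}
\medskip

Call lines~\ref{ln:start}--\ref{ln:step} the \emph{walk} from $w$. A walk is \emph{complete} if it reaches position $j+t$. For $t=1$, this is the Aho--Corasick algorithm.

\emph{Correctness.} At all times each $S[i]$ is a vertex and a suffix of $T[0..i)$, because a walk starts from a suffix of $S[j]$ and appends the letters $T[j],T[j{+}1],\ldots$ in order. By (N1), the maximum thus keeps the longer candidate, and once $S[i]$ equals $s_i$ it never changes. We show by induction on $i$ that $S[i]=s_i$ when round $i$ begins. By~\eqref{eq:state}, the reports are then correct.

If $s_i$ is empty, there is nothing to prove. Otherwise write $s_i=wy$ with $w\in W$ and $1\le|y|\le t$, and put $j=i-|y|$. The vertex $w$ is a suffix of $T[0..j)$, so it is on the list of round $j$ by~\eqref{eq:state} and the inductive hypothesis. A walk from a longer $w'$ on this list cannot reach position $i$, since $w'y$ would be a vertex and a suffix of $T[0..i)$ longer than $s_i$. In particular, no such walk is complete. So the walk from $w$ takes place, reads $y$, and sets $S[i]$ to $s_i$.

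\emph{Time.} A walk takes $O(t)$ time, and each round has at most one complete walk. Charge an incomplete walk from $w$ in round $j$ to the position $a=j-|w|$, so that $w=T[a..j)$. Walks of the same round are charged to different positions. Suppose that $a$ is charged in two rounds $j<j'$. Both $j-a$ and $j'-a$ are multiples of $t$, so $j'\ge j+t$. Since $T[a..j')$ is a vertex, so is its prefix $T[a..j{+}t)$. Then the walk of round $j$ was complete, a contradiction. Hence there are at most $2(n+1)$ walks. Reporting takes $O(n+occ)$ time.

\emph{Memory.} Round $j$ touches only $T[j..j{+}t)$ and $S[j..j{+}t]$. Keep these two windows in circular buffers, setting an entry of $S$ to $root$ when it enters its window.
\end{proof}

The theorem of Kosolobov and Sivukhin now follows by adding up the sizes.

\begin{theorem}
\label{thm:main}
Fix $\alpha,\delta\in(0,1)$. Let $\dict$ be a set of $d$ patterns over $[0..\sigma)$ whose trie has $m$ edges, where $\sigma\le m^\delta$. For every $\varepsilon\in(0,2)$, there is a data structure of at most
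\[
mH_k+1.443m+\varepsilon m+O\Bigl(d\log\frac md\Bigr)
\]
bits, simultaneously for all $0\le k\le\max\{0,\alpha\log_\sigma m-2\}$, that finds all $occ$ occurrences of the patterns in any text $T$ in $O(|T|\varepsilon^{-1}\log\varepsilon^{-1}+occ)$ time. The search makes one pass over $T$ and uses $O(\varepsilon^{-1}\log\varepsilon^{-1})$ words of working memory. For constant $\varepsilon$, this is $O(|T|+occ)$ time and $O(1)$ words.
\end{theorem}
\begin{proof}
Store $\nxt$ by Lemma~\ref{lem:next}, and store $\suf_\dict$ and $\suf_W$ by Lemma~\ref{lem:lists}. The function $x\mapsto x\log(2+\frac mx)$ is increasing and subadditive. So, by~\eqref{eq:sample}, the two list structures together take at most
\[
Cm\,\frac{\log(2+t)}t+O\Bigl(d\log\frac md\Bigr)+o(m)
\]
bits, for an absolute constant $C$. Choose $t=O(\varepsilon^{-1}\log\varepsilon^{-1})$ so that the first term is at most $\varepsilon m$. Since $\log e<1.443$, the term $m\log e$ of Lemma~\ref{lem:next} and all the $o(m)$ terms sum to at most $1.443m+O(1)$. This proves the space bound, and Lemma~\ref{lem:search} gives the rest.
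\end{proof}

As written, the search reads up to $t-1$ letters past an occurrence before reporting it. To report without delay, as the algorithm of~\cite{KS} does, suspend a round whenever it asks for a letter that has not arrived. When $T[i{-}1]$ arrives, resume the at most $t$ suspended rounds and then begin round $i$. The correctness proof still applies, since the walks preceding the one that finds $s_i$ stop before position $i$.

The same search also gives the upper bound in the near-optimality result of~\cite[Theorem~10]{KS}. Let $d=o(m)$, let $\varepsilon$ be constant, and choose $t$ for $\varepsilon/2$. Store $\Barr$ in one piece by Lemma~\ref{lem:rrr}, which makes the assumption $\sigma\le m^\delta$ unnecessary. For large $m$, the whole structure then takes at most $\log\binom{\sigma(m+1)}m+\varepsilon m+O(\log\log\sigma)$ bits, and the search time remains $O(|T|+occ)$.

\end{document}
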